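\documentclass[11pt,a4paper]{article}

\usepackage[colorlinks=true,linkcolor=red,citecolor=blue]{hyperref}
\usepackage{fullpage,amsmath,amssymb,framed}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{claim}{Claim}[section]

\newenvironment{proof}{\noindent{\bf Proof. }}{\hfill$\Box$\medskip}
\newenvironment{proofof}[1]{\smallskip\noindent{\bf Proof of #1. }}{\hfill$\Box$\medskip}

\newcommand{\dist}{\operatorname{dist}}
\newcommand{\ed}{\operatorname{ed}}
\newcommand{\SIM}{\textsc{GSim}}
\newcommand{\view}[1]{\langle #1\rangle}
\newcommand{\sd}{\mathbin{\triangle}}

\title{Approximating Graph Similarity on Tree-like Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\sloppy

\begin{abstract}
The \emph{graph similarity} problem asks for a bijection between the
vertices of two $n$-vertex graphs $G,H$ with as few edge mismatches as
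possible. The optimum is the \emph{edit distance}
\[
\ed(G,H)=\tfrac12\min_\pi\|A_G^\pi-A_H\|_F^2 .
\]
Grohe, Rattan and Woeginger proved that computing it is NP-hard for
trees. To our knowledge, no polylogarithmic multiplicative
approximation was known, even for trees.

We give two such approximations, both in randomized polynomial time.
Our main result is an $O(\Delta^2\log^4 n)$-approximation for graphs of
any fixed treewidth and maximum degree $\Delta$. From it we derive an
$O(\log^6 n)$-approximation for forests of arbitrary degree. It is
enough that one of the two graphs is of this kind, at the price of
another factor $\Delta$ in the first result. The underlying structural
theorem says that the edit distance between graphs of fixed treewidth
equals, up to a factor $O(\Delta^2\log^4 n)$, the $\ell_1$-distance
between explicit vectors that count neighbourhood types.
\end{abstract}

\section{Introduction}\label{sec:intro}

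Isomorphism of trees is a textbook problem, and isomorphism of graphs of
bounded treewidth has been known to be in polynomial time since
1990~\cite{bod90}. These algorithms are of little help once the input
contains errors. Moving a single edge may change a canonical form
completely, whereas in applications one wants to be told that only one
edge was moved, and which one. We show that on tree-like graphs an
arbitrary pattern of $k$ errors can be repaired with
$k\cdot\operatorname{polylog}n$ changes, for every $k$. We begin with the
precise problem.

\paragraph{Graph similarity.}
The \emph{Frobenius distance} of two $n$-vertex graphs with adjacency
matrices $A_G$ and $A_H$ is
$\dist(G,H)=\min_\pi\|A_G^\pi-A_H\|_F$, the minimum being taken over
all simultaneous permutations of rows and columns. As in \cite{grw18},
we write $\SIM$ for the problem of computing it.

We work with a slightly more general distance that allows vertex colours
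and different orders. An \emph{alignment} of $G$ and $H$ is a
colour-preserving partial injection $\pi$ from $V(G)$ to $V(H)$. If
$uv\in E(G)$ and $\pi(u)\pi(v)\in E(H)$, then both edges are
\emph{preserved}. The \emph{cost} of $\pi$ is the number of unmatched
vertices plus the number of non-preserved edges, counted in both graphs.
The \emph{edit distance} $\ed(G,H)$ is the least cost of an alignment.
Composing alignments gives the triangle inequality. For uncoloured
graphs of equal order, an alignment extends to a bijection at no extra
cost, and so
\[
\dist(G,H)^2=2\ed(G,H).
\]
An approximation ratio $\alpha$ for $\ed$ is therefore a ratio
$\sqrt\alpha$ for $\SIM$.

\paragraph{Previous Work.}
Grohe, Rattan and Woeginger~\cite{grw18} showed that $\SIM$ is NP-hard
for two trees, solved it for a path and a tree, and proposed
approximability as a subject for further study. Limmer and
Kriege~\cite{lk26} give further hardness results for restricted classes.
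For general graphs there is no PTAS unless P${}={}$NP~\cite{akkv12}, and
no constant-factor approximation under Feige's random 3XOR
hypothesis~\cite{owwz14}.

The positive results we know for $\SIM$ are additive. Arora, Frieze and
Kaplan~\cite{afk02} reach error $\varepsilon n^2$ in quasi-polynomial
time. Dahan, Grohe, Neuen and Novotn\'y~\cite{dgnn26} do so in
polynomial time for bounded VC dimension. In the sparse setting, Newman
and Sohler~\cite{ns13} proved that the frequencies of constant-radius
balls determine a hyperfinite graph of bounded degree up to
$\varepsilon n$ edges. O'Donnell, Wright, Wu and Zhou~\cite{owwz14}
consider \emph{robust} algorithms, which must return a small fraction of
mismatches when the optimal fraction is small. They report such an
algorithm for trees, due to Wu et al., and name bounded treewidth as a
next case. Guarantees of this form need not distinguish distance $1$
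from distance $\sqrt n$. For a different, spectral measure, Kolla,
Koutis, Madan and Sinop~\cite{kkms18} give a multiplicative
approximation on trees of bounded degree.

\paragraph{Strings and Ordered Trees.}
The closest multiplicative results concern ordered objects. Cormode and
Muthukrishnan~\cite{cm07} embed string edit distance with block moves
into $\ell_1$ with distortion $O(\log n\log^*n)$. This is essentially
our problem on coloured directed paths. Garofalakis and
Kumar~\cite{gk05} extend their method to rooted ordered trees with
subtree moves. Both methods parse the input along its given order. A
graph has no such order. It may also have exponentially many
automorphisms, and two similar graphs need not come with similar tree
decompositions.

\paragraph{Our results.}
Our main result (Theorem~\ref{thm:main}) is an
$O(\Delta^2\log^4n)$-approximation for $\ed$ on graphs of fixed
treewidth $w$ and maximum degree $\Delta$. It runs in expected time
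$n^{O(w)}$ and returns an alignment. If only one graph is restricted
and the other is arbitrary, the ratio is $O(\Delta^3\log^4n)$
(Corollary~\ref{cor:onesided}). If one graph is a forest, no bound on
the degrees is needed and the ratio is $O(\log^6n)$
(Theorem~\ref{thm:forest}). In particular, the Frobenius distance of two
trees can be approximated within $O(\log^3 n)$.

The algorithm rests on a deterministic embedding of the edit distance
into $\ell_1$ (Theorem~\ref{thm:embed}). For graphs of bounded degree
and treewidth this is a multiplicative counterpart of the theorem of
Newman and Sohler. Balls are replaced by a different kind of
neighbourhood: the union of all connected sets through a vertex that
have at most $r$ vertices and a boundary of constant size.

The algorithm matches vertices with isomorphic neighbourhoods, first for
large $r$ and then for smaller ones. The danger is that cuts made for
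one value of $r$ force new cuts for the next. If their number grew by a
constant factor each time, the ratio would be polynomial in $n$. The
central point of the analysis (Lemma~\ref{lem:token}) is that an old cut
only changes its position, and does so $O(\log n)$ times per stage in
expectation. It never splits into two.

Several ingredients are borrowed. We use important
separators~\cite{marx06,cll09}, the anti-isolation argument
of~\cite{pw18}, and the closure of a set of bags under lowest common
ancestors~\cite{flms12}. Carving in random order and averaging over a
random radius come from \cite{ckr04,frt04}. Matching along nested
partitions, finest first, is familiar from earth mover
distance~\cite{cha02}.

\section{Preliminaries}\label{sec:prelims}

\subsection{Notation}

Graphs are finite, simple and vertex-coloured, and have at most $n$
vertices. We fix $w\ge1$ and put
\[
c:=2(w+1),\qquad L:=\lceil\log_2(2n)\rceil .
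\]
The notation $O_c(\cdot)$ hides a factor $c^{O(c)}$, which depends
neither on $n$ nor on the degree bound $\Delta\ge 1$. An edge $uv$ has
two \emph{darts} $(v,u)$ and $(u,v)$. The dart $(v,u)$ has \emph{tail}
$v$ and \emph{head} $u$.

\paragraph{Cells.}
The \emph{boundary} $\partial S$ of a vertex set $S$ consists of the
vertices outside $S$ that have a neighbour in $S$. A \emph{cell} is a
nonempty connected set $S$ with $|\partial S|\le c$. An \emph{$r$-cell}
is a cell with at most $r$ vertices, and it is \emph{maximal} if no
other $r$-cell contains it. Since a cell $S$ is a component of
$G-\partial S$, there are $n^{O(c)}$ cells and they can be listed in
that time.

For a vertex $v$, let $N_r(v)$ be the union of $\{v\}$ and all $r$-cells
containing $v$. Note that $u\in N_r(v)$ if and only if $v\in N_r(u)$.
For an edge $e$, let $N_r(e)$ be the union of all $r$-cells containing
both ends of $e$. This set may be empty.

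\paragraph{Types.}
For a vertex set $A$, let $\view A$ be the graph on $A\cup\partial A$
formed by the edges with at least one end in $A$. The vertices of $A$
keep their colours, and those of $\partial A$ receive one new colour.
We use the following two observations throughout.
\begin{enumerate}
\item[(O1)] An isomorphism $\view A\to\view{A'}$ maps each cell
$S\subseteq A$ onto a cell $S'\subseteq A'$, and restricts to an
isomorphism $\view S\to\view{S'}$.
\item[(O2)] An automorphism of $\view A$ that fixes $\partial A$
pointwise extends, by the identity, to an automorphism of the whole
graph.
\end{enumerate}
The \emph{$r$-type} of $v$ is the isomorphism type of the pointed graph
$(\view{N_r(v)},v)$. By (O1) it determines the $r'$-type for every
$r'\le r$.

\subsection{Separators}

We need the bound on important separators \cite{marx06,cll09} (see also
\cite[Chapter~8]{cygan15}) in the following form.

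\begin{theorem}[Important separators]\label{thm:imp}
Let $x\in W\subseteq V(G)$. Among the connected sets $S$ with
$x\in S\subseteq W$ and $|\partial S|\le b$, at most $4^b$ are maximal
under inclusion.
\end{theorem}

To obtain this from the usual formulation, add a vertex $y$ adjacent to
all of $V(G)\setminus W$. The boundaries of the maximal sets are then
distinct important $x$--$y$ separators of size at most $b$.

As a consequence, the cells through a vertex overlap heavily.

\begin{lemma}\label{lem:overlap}
Let $\mathcal F$ be a family of cells that contain a common vertex, and
let $W$ be their union.
\begin{enumerate}
\item[(a)] $|\partial W|\le c4^c$.
\item[(b)] If $Y$ is a vertex set with $|S\cap Y|\le a$ for all
$S\in\mathcal F$, then $|W\cap Y|\le(a+c)4^{a+c}$.
\item[(c)] If all members of $\mathcal F$ are $r$-cells, then
$|W|=O_c(r)$.
\item[(d)] Call an edge a \emph{frontier edge} of $\mathcal F$ if it has
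an end in $W$ but no member of $\mathcal F$ contains both ends. In a
graph of maximum degree at most $\Delta$ there are $O_c(\Delta)$
frontier edges.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) By Theorem~\ref{thm:imp}, $W$ is a union of at most $4^c$ cells.

(b) Attach a new leaf to each vertex of $Y$. Now every member of
$\mathcal F$ has at most $a+c$ boundary vertices. Apply
Theorem~\ref{thm:imp} to the set of old vertices, with $b=a+c$. The
maximal sets cover $W$, and each of them contains at most $a+c$ vertices
of $Y$.

(c) For $y\in W$ choose $S_y\in\mathcal F$ containing $y$. Sample the
vertices independently with probability $1/(2r)$, and let $Y$ be the set
of those $y$ that are the only sampled vertex of $S_y$. Each $y\in W$
belongs to $Y$ with probability at least $1/(4r)$, so $|Y|\ge|W|/(4r)$
for some outcome. Part (b), applied to $\{S_y: y\in Y\}$ with $a=1$,
gives $|Y|\le(c+1)4^{c+1}$.

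(d) Let $Y$ be the vertex set of a maximal matching of frontier edges.
If $S\in\mathcal F$ contains a vertex of $Y$, then its partner lies in
$\partial S$. Thus $|S\cap Y|\le c$. By (b) the matching has $O_c(1)$
edges, and every frontier edge meets $Y$.
\end{proof}

Treewidth enters the approximation ratio only through the next lemma.

\begin{lemma}\label{lem:decomp}
Let $G$ have treewidth at most $w$, let $R\ge1$, and let
$A,Y\subseteq V(G)$ be such that $Y$ meets every edge between $A$ and
its complement. Then there is a set $X$ of $O_c(|A|/R+|Y|)$ vertices
such that every component of $G[A\setminus X]$ is an $R$-cell of $G$
with boundary in $X$.
\end{lemma}

\begin{proof}
Fix a rooted tree decomposition of width at most $w$. As long as
possible, take a lowest node whose subtree contains more than $R$
remaining vertices of $A$, mark it, and discard those vertices. This
marks at most $|A|/R$ nodes, and deleting their bags leaves components
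of $G[A]$ of size at most $R$. For every $y\in Y$, mark a node whose bag
contains $y$. Close the marked set under lowest common ancestors, which
at most doubles it, and let $X$ be the union of the marked bags. Each
component of the unmarked part of the tree is adjacent to at most two
marked nodes. Hence every component of $G-X$ is a cell. As
$Y\subseteq X$, a component that meets $A$ is contained in $A$.
\end{proof}

\section{Embedding Results}\label{sec:embed}

In this section we define the vector that represents a graph. It counts
types, and the main issue is how to weight them. In a long path, one
edit changes the $r$-types of about $r$ vertices, so each vertex should
have weight about $1/r$. Near the root of a large binary tree,
$N_r(v)$ has only constantly many vertices, and the weight should be
about~$1$. The following definition covers both situations.

The \emph{scales} are the numbers $R=1,4,16,\dots$, up to the first one
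that is at least $n$. There are $O(L)$ of them. For a scale $R$ and a
dart $(v,u)$ of an edge $e$, we define two quantities.
\begin{itemize}
\item The \emph{cut probability} $p_R(v,u)$ is the fraction of the
maximal $R$-cells containing $v$ that do not contain $u$. It is $1$ if
$v$ lies in no $R$-cell.
\item The \emph{slack} $\sigma_R(v,u)$ is the least
$s\in\{0,\dots,R-1\}$ such that
\[
N_r(v)\subseteq N_{r+s}(e)\qquad\text{for all integers }R\le r<2R .
\]
It is $R$ if there is no such $s$, and also if $N_R(e)=\emptyset$.
\end{itemize}
The \emph{weight} of $v$ at scale $R$ is
\[
\omega_R(v):=\frac1R+\sum_{u:\,uv\in E}
\Bigl(p_R(v,u)+\frac{L\,\sigma_R(v,u)}{R}\Bigr).
\]
It only involves $3R$-cells through $v$, so it is determined by the
$3R$-type of $v$. The vector $\Phi(G)$ has one coordinate for each scale
$R$ and each $8R$-type $\tau$, namely
\[
\Phi(G)_{R,\tau}:=\omega_R(\tau)\cdot
|\{v\in V(G): v\text{ has $8R$-type }\tau\}| .
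\]
Only $O(nL)$ coordinates are nonzero. For two graphs $G,H$ we write
\[
D_R:=\sum_\tau|\Phi(G)_{R,\tau}-\Phi(H)_{R,\tau}|,\qquad
D:=\sum_R D_R=\|\Phi(G)-\Phi(H)\|_1 .
\]

\begin{theorem}\label{thm:embed}
If $G$ and $H$ have treewidth at most $w$ and maximum degree at most
$\Delta$, then
\[
D=O_c(\Delta^2L^2)\cdot\ed(G,H)\qquad\text{and}\qquad
\ed(G,H)=O_c(L^2)\cdot D .
\]
Thus $\Phi$ embeds the edit distance on these graphs into $\ell_1$ with
distortion $O_c(\Delta^2L^4)$.
\end{theorem}

The second inequality is proved by the algorithm of
Section~\ref{sec:algo}. For the first, we show that a set of size about
$R$ that is cut off by few vertices has small weight.

\begin{lemma}\label{lem:weight}
Let $G,A,Y$ be as in Lemma~\ref{lem:decomp}, let $R$ be a scale, and let
$G$ have maximum degree at most $\Delta$. Then
\[
\sum_{v\in A}\omega_R(v)=O_c(\Delta^2L)\cdot(|A|/R+|Y|).
\]
\end{lemma}

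By Lemma~\ref{lem:overlap}, the vertices whose type is changed by one
edit lie in such a set. This leads to the following bound.

\begin{lemma}\label{lem:lipschitz}
Under the assumptions of Theorem~\ref{thm:embed}, we have
$D_R=O_c(\Delta^2L)\cdot\ed(G,H)$ for every scale $R$.
\end{lemma}

Both lemmas are proved in the appendix. Summing over the scales gives
the first inequality of Theorem~\ref{thm:embed}.

\section{Algorithmic Results}\label{sec:algo}

We now turn close vectors into a cheap alignment, which yields our main
theorem.

\begin{theorem}\label{thm:main}
There is a randomized algorithm that, given graphs $G,H$ with at most
$n$ vertices, treewidth at most $w$ and maximum degree at most $\Delta$,
runs in expected time $n^{O(w)}$ and returns an alignment of expected
cost at most
\[
(w+1)^{O(w)}\,\Delta^2\log^4(2n)\cdot\ed(G,H).
\]
\end{theorem}

The proof has three parts. Section~\ref{subsec:alg} describes the
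algorithm and bounds its running time. Section~\ref{subsec:bad} singles
out a small set of bad edges, away from which a match at one end of an
edge extends to the other end. Section~\ref{subsec:tokens} bounds the
later damage that the bad edges cause. Extensions follow in
Section~\ref{subsec:ext}.

\subsection{The Algorithm}\label{subsec:alg}

A vertex is \emph{free} until it is matched, and matches are never
undone. There is one \emph{stage} for each scale, and each stage uses a
random radius $r$. A \emph{copy} of a cell $S$ of $G$ is an isomorphism
$\varphi:\view S\to\view{S'}$, where $S'$ is a cell of $H$. If $S$ is an
$r$-cell and $s\in S$, we say that $\varphi$ \emph{fits at} $s$ if it
extends to an isomorphism
$\view{N_r(s)}\to\view{N_r(\varphi(s))}$.

\begin{framed}
\noindent Algorithm 1

\medskip\hrule\medskip

\noindent\emph{Input:} Graphs $G$ and $H$.\\
\emph{Output:} An alignment of $G$ and $H$.

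\medskip\noindent For each scale $R$, from the largest down to $1$:
\begin{enumerate}
\item Choose $r\in\{R,\dots,2R-1\}$ uniformly at random.
\item Order the maximal $R$-cells of $G$ uniformly at random. Let $S(v)$
be the first one containing $v$, if there is one.
\item While there are free vertices $v\in V(G)$ and $t\in V(H)$ of the
same $r$-type, take any such pair and perform the following \emph{step}.
\begin{enumerate}
\item If $v$ lies in no $R$-cell, match $v$ to $t$.
\item Otherwise let $S:=S(v)$ and choose a copy $\varphi$ of $S$
uniformly at random. Match $s$ to $\varphi(s)$ for every $s$ such that
$S(s)=S$, both $s$ and $\varphi(s)$ are free, and $\varphi$ fits at $s$.
\end{enumerate}
\end{enumerate}
\end{framed}

Cells, types and copies always refer to the input graphs, including the
vertices that are already matched.

\begin{claim}\label{clm:time}
On graphs of treewidth at most $w$, Algorithm 1 can be implemented in
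expected time $n^{O(w)}$.
\end{claim}

\begin{proof}
Isomorphism of coloured graphs of treewidth at most $w$ can be tested in
time $n^{O(w)}$~\cite{bod90}. By giving vertices individual colours, we
can also test whether a partial map extends to an isomorphism. So we can
compare types and decide whether a copy fits. To sample a copy, choose
$S'$ uniformly among the cells with $\view{S'}\cong\view S$. Then choose
the images of the vertices one at a time, uniformly among the choices
that extend. The result is uniform because cosets of a subgroup have
equal size.

Consider a step of kind (b). Let $\Gamma$ be the group of automorphisms
of $\view S$ that fix $\partial S\cup\{v\}$ pointwise. The images of
$\partial S\cup\{v\}$ determine $S'$, and hence determine a copy up to
$\Gamma$. So the copies form at most $n^{c+1}$ cosets of $\Gamma$. Some
copy maps $v$ to $t$ and fits at $v$, and by (O2) so does its whole
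coset. The step therefore matches $v$ with probability at least
$n^{-c-1}$.
\end{proof}

\subsection{Bad Edges}\label{subsec:bad}

Fix a stage, with scale $R$, and condition on all earlier stages. Let
$U$ be the set of vertices of $G$ and $H$ that are free when it starts.

\begin{claim}\label{clm:free}
$\displaystyle\sum_{v\in U}\ \sum_{u:\,uv\in E}
\bigl(p_R(v,u)+L\sigma_R(v,u)/R\bigr)\le D_R$.
\end{claim}

\begin{proof}
In the first stage every connected component is an $R$-cell, and all
terms are zero. Otherwise let $r'$ be the radius of the previous stage,
so that $4R\le r'<8R$. All pairs matched so far have equal $r'$-types,
and no $r'$-type has free vertices in both graphs. The number of free
vertices of an $r'$-type is thus the absolute difference of its
frequencies in $G$ and $H$. The $r'$-type determines $\omega_R$, and it
is determined by the $8R$-type. The triangle inequality gives
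$\sum_{v\in U}\omega_R(v)\le D_R$.
\end{proof}

An edge is \emph{free} if both ends are free. Let $e=uv$ be free at the
start of the stage, and put
$\sigma(e):=\max\{\sigma_R(v,u),\sigma_R(u,v)\}$. We call $e$ and its
darts \emph{regular} if $\sigma(e)<R$. For a regular dart $(v,u)$ and
$\rho\ge R$ we define:
\begin{itemize}
\item its \emph{coarse $\rho$-type}, the isomorphism type of
$(\view{N_\rho(e)},v,u)$;
\item its \emph{fine type}, the isomorphism type of
$(\view{N_r(v)\cup N_r(u)},v,u)$;
\item the group $\Gamma_\rho(e)$, which consists of the restrictions to
$\view{N_R(e)}$ of the automorphisms of $(\view{N_\rho(e)},v,u)$.
\end{itemize}
For each coarse $r$-type, select a most frequent fine type among the
regular darts of $G$ and $H$ with that coarse type. The edge $e$ is
\emph{bad} if one of the following holds, and \emph{good} otherwise.
\begin{enumerate}
\item[(B1)] It is not regular.
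\item[(B2)] It is a regular edge of $G$ and $S(u)\ne S(v)$.
\item[(B3)] It is regular and $\Gamma_{r+\sigma(e)}(e)\ne\Gamma_r(e)$.
\item[(B4)] It is regular and one of its darts does not have the fine
type selected for its coarse $r$-type.
\end{enumerate}
These labels stay fixed for the whole stage.

\begin{lemma}\label{lem:bad}
The expected number of bad edges in the stage is $O_c(D_R)$.
\end{lemma}

\begin{proof}
We bound each kind by $O_c(1)$ times the sum in Claim~\ref{clm:free}.
An edge as in (B1) has $\sigma(e)/R=1$. If $u\in S(v)$ and $v\in S(u)$
then $S(u)=S(v)$, so (B2) has probability at most $p_R(v,u)+p_R(u,v)$.

For (B3), note that $\Gamma_R(e)\supseteq\Gamma_{R+1}(e)\supseteq\cdots$
by (O1). By (O2), all these groups contain the pointwise stabilizer of
$\partial N_R(e)$ in $\Gamma_R(e)$. This subgroup has index at most
$(c4^c)!$ by Lemma~\ref{lem:overlap}(a). So the chain has at most
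$\log_2((c4^c)!)=O_c(1)$ strict inclusions. Each of them lies between
$r$ and $r+\sigma(e)$ for at most $\sigma(e)$ values of $r$. Hence (B3)
has probability $O_c(\sigma(e)/R)$.

It remains to treat (B4). For a regular dart $d$, let $\sigma(d)$ be
the value $\sigma(e)$ of its edge, and let $m_\rho(d)$ be the number of
regular darts with the same coarse $\rho$-type as $d$. This number is
non-increasing in $\rho$ and lies between $1$ and $2n^2$. Suppose that
$\sigma(d')\le\sigma(d)$ and that $d,d'$ have the same coarse
$(r+\sigma(d))$-type. For either dart, all $r$-cells through either end
lie within the set that defines this type. By (O1), $d$ and $d'$ have
the same fine type.

Now take a coarse $r$-type with $m$ regular darts, $a$ of which do not
have the selected fine type. At least $ma$ ordered pairs of these darts
differ in fine type. Charging each pair to a dart with the larger value
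of $\sigma$ gives
$ma\le2\sum_d\bigl(m-m_{r+\sigma(d)}(d)\bigr)$. Since $m=m_r(d)$,
\[
a\le2\sum_d\Bigl(1-\frac{m_{r+\sigma(d)}(d)}{m_r(d)}\Bigr)
\le2\sum_d\bigl(\ln m_r(d)-\ln m_{r+\sigma(d)}(d)\bigr).
\]
Sum over the coarse types and average over $r$. The set of regular darts
does not depend on $r$, and the terms of a dart $d$ telescope to at most
$\sigma(d)\ln(2n^2)/R=O(L\sigma(d)/R)$.
\end{proof}

The purpose of the definition is the following propagation property.

\begin{lemma}\label{lem:propagate}
Let $ss'\in E(G)$ and $tt'\in E(H)$ be good. Let $\varphi$ be a copy of
$S(s)$ with $\varphi(s)=t$ and $\varphi(s')=t'$. If $\varphi$ fits at
$s$, then it fits at $s'$.
\end{lemma}

\begin{proof}
Put $e:=ss'$ and $S:=S(s)=S(s')$, so that $S\subseteq N_R(e)$. Let
$\psi:\view{N_r(s)}\to\view{N_r(t)}$ extend $\varphi$. Its restriction
to $\view{N_r(e)}$ shows that $(s,s')$ and $(t,t')$ have the same coarse
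$r$-type. As (B4) fails for both edges, they have the same fine type.
Let $\chi$ be an isomorphism witnessing this.

The map $\chi^{-1}\psi$ restricts to an automorphism of
$(\view{N_r(e)},s,s')$. As (B3) fails, it agrees on $\view{N_R(e)}$ with
an automorphism $\alpha$ of $(\view{N_{r+\sigma(e)}(e)},s,s')$. Since
$N_r(s')\subseteq N_{r+\sigma(e)}(e)$, the map $\alpha$ restricts to an
automorphism of $\view{N_r(s')}$. So $\chi\alpha$ gives an isomorphism
$\view{N_r(s')}\to\view{N_r(t')}$. It agrees with $\psi$ on
$\view{N_R(e)}$, and hence with $\varphi$ on $\view S$.
\end{proof}

\subsection{Moving Cuts}\label{subsec:tokens}

We place a \emph{token} on every dart whose tail is free and whose head
is matched. Within a stage, the \emph{class} of a dart $(v,u)$ is the
isomorphism type of $(\view{N_r(v)},v,u)$. For a dart of a good edge,
the class determines the coarse $r$-type, and therefore the fine type.
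This has the following consequence.
\begin{enumerate}
\item[($*$)] If two darts of good edges have the same class, then so do
their reverses.
\end{enumerate}

When a step matches $s$ to $t$, the copy $\varphi$ pairs the darts
leaving $s$ with the darts leaving $t$, and paired darts have the same
class. In a step of kind (a), we let $\varphi$ be any isomorphism
witnessing that the $r$-types are equal. Suppose that a good edge $e$ is
still free and that the step matches one of its ends. Let $d$ be the
dart of $e$ leaving this end, and let $d'$ be the dart paired with $d$.
Before the step, $d'$ is in one of three states.
\begin{enumerate}
\item[(i)] It belongs to a free good edge. Then the step is of kind (b),
because a vertex that lies in no $R$-cell has no regular edge. By
Lemma~\ref{lem:propagate} the heads of $d$ and $d'$ are matched to each
other too, and $e$ is preserved.
\item[(ii)] It belongs to a free bad edge. Then we call $e$
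\emph{spoiled}. Each dart is paired at most once, so a bad edge spoils
at most two edges.
\item[(iii)] It carries a token. In this step the head of $d$ could only
be matched to the head of $d'$, so it stays free. The token on $d'$
disappears, and one appears on the reverse of $d$. We regard the two as
the same token and say that it \emph{moves} to $e$.
\end{enumerate}
Thus new tokens are created only on bad or spoiled edges, at most one
on each. An edge that is not preserved in the end is either still free,
or was bad or spoiled in some stage, or was the target of a move.

\begin{lemma}\label{lem:token}
Fix a token, and condition on the run up to the start of a stage in
which the token exists, or up to its creation during that stage. The
expected number of its moves in the rest of the stage is $O(L)$.
\end{lemma}

\begin{proof}
The token alternates between $G$ and $H$, so it suffices to count its
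moves out of $H$. Condition further on the run up to the first time in
the stage at which it is in $H$, and let $K$ be the class of its dart.
By ($*$), its dart has class $K$ whenever it is in $H$ later in the
stage. Let $h$ be the current number of darts of class $K$ on free good
edges of $H$. This number never increases. Once $h=0$, the token can
leave $H$ at most once more, because by ($*$) a return would use an edge
with such a dart.

Consider a step that starts with $h\ge1$ and with the token on a dart
$d'$ of $H$. A step of kind (a) cannot move it, so suppose that the step
uses a cell $S$. Let $\mathcal D$ be the set of darts $(s,s')$ of class
$K$ on free good edges of $G$ with $S(s)=S$. For a dart $d''$ of $H$ of
class $K$, let $q(d'')$ be the probability that $\varphi$ maps some
$d\in\mathcal D$ to $d''$ and fits at the tail of $d$.

We claim that $q(d'')$ does not depend on $d''$. For different
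$d\in\mathcal D$ the events are disjoint. For a fixed $d$, take an
isomorphism witnessing that two target darts have the same class.
Composition with it is a bijection between the two corresponding sets of
copies. This proves the claim, and we write $q$ for the common value.

The token moves with probability $q$. Each of the $h$ darts also ceases
to lie on a free edge with probability at least $q$. So $h$ drops by at
least $qh$ in expectation, and the harmonic number
$\eta(h)=1+\frac12+\dots+\frac1h$ drops by at least $q$ in expectation.
Summing over the steps, the expected number of moves out of $H$ made
while $h\ge1$ is at most $\eta(n^2)=O(L)$.
\end{proof}

\begin{proofof}{Theorems \ref{thm:embed} and \ref{thm:main}}
Let $b$ be the number of bad edges, summed over all stages. By
Lemma~\ref{lem:bad}, $\mathbb E[b]=O_c(D)$. At most $3b$ edges are bad
or spoiled, so at most $3b$ tokens are ever created. There are $O(L)$
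stages. By Lemma~\ref{lem:token}, each token makes $O(L^2)$ moves in
expectation, conditioned on the run up to its creation. The expected
number of edges that are bad, spoiled or the target of a move is
therefore $O_c(L^2D)$.

The last stage has $R=r=1$. After it, the number of free vertices of
each $1$-type is the absolute difference of its frequencies in $G$ and
$H$. The $1$-type determines the degree. No $1$-cell contains an edge,
so $\omega_1(v)\ge1+\deg(v)$. Hence the remaining free vertices and
their edges cost at most $D_1$.

The output thus has expected cost $O_c(L^2D)$, which is the second
inequality of Theorem~\ref{thm:embed}. Combined with the first
inequality and Claim~\ref{clm:time}, it proves Theorem~\ref{thm:main}.
\end{proofof}

\subsection{Arbitrary Graphs and Unbounded Degree}\label{subsec:ext}

Only one of the two inputs has to be tree-like.

\begin{corollary}\label{cor:onesided}
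Fix $w$. Given a graph $G$ of treewidth at most $w$ and maximum degree
at most $\Delta$, and an arbitrary graph $H$, one can compute in
expected polynomial time an alignment of expected cost
$O(\Delta^3\log^4n)\cdot\ed(G,H)$.
\end{corollary}

\begin{proof}
Let $k:=\ed(G,H)$. The degrees in $H$ exceed $\Delta$ by at most $2k$ in
total. So greedily deleting at most $2k$ edges brings them all down to
at most $\Delta$. The resulting graph has a set of at most $k$ vertices
whose removal leaves treewidth at most $w$: take one end of each edge
that an optimal alignment does not preserve. For fixed $w$, the smallest
such set can be approximated within a constant factor in polynomial
time~\cite{gllmw19}. Deleting the edges at the set found gives a graph
$H'$ of treewidth at most $w$ that differs from $H$ in $O(\Delta k)$
edges. Apply Theorem~\ref{thm:main} to $G$ and $H'$.
\end{proof}

For forests, and so for the instances shown to be NP-hard
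in~\cite{grw18}, the dependence on the degree can be removed.

\begin{theorem}\label{thm:forest}
Given an uncoloured forest $G$ and an arbitrary uncoloured graph $H$,
both of order $n$, one can compute in expected polynomial time a
bijection whose expected number of mismatches is
$O(\log^6n)\cdot\ed(G,H)$.
\end{theorem}

The proof replaces each vertex by a path along which its branches are
sorted, and applies Theorem~\ref{thm:main} to the resulting forests of
maximum degree three. The alignment obtained may tear some of these
paths apart. The corresponding vertices are paired anew by solving a
linear assignment problem. The details are in the appendix.

\section{Conclusion}

Although $\SIM$ is NP-hard on trees, it has polylogarithmic
approximations whenever one input is a forest, or has bounded treewidth
and polylogarithmic degree. We have not tried to optimize the exponents
of the logarithms.

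Two natural extensions remain open. For treewidth at least two we do
not know whether the dependence on $\Delta$ is necessary. Nor do we know
whether planar graphs admit a polylogarithmic ratio. In both cases the
graphs can contain regions that are expensive to cut but cheap to alter,
and exact types do not seem adequate for comparing them. Our methods
also leave open the question from~\cite{grw18} about the exact
complexity of similarity for positive semidefinite matrices of bounded
rank.

\appendix
\section{Appendix}

\section*{Proofs in Section \ref{sec:embed}}

We first bound the two parts of the weight inside a single cell. In the
next two claims, $G$ has maximum degree at most $\Delta$, the set $P$ is
an $R$-cell, and the sums range over the darts with both ends in $P$.

\begin{claim}\label{clm:p}
$\sum p_R(v,u)=O_c(\Delta L)$.
\end{claim}

\begin{proof}
Let $S_1,\dots,S_m$ be the maximal $R$-cells that meet $P$, in uniformly
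random order. Each of them equals $P$ or contains a vertex of
$\partial P$. The sum is the expected number of darts $(v,u)$ such that
the first cell containing $v$ misses $u$.

Fix $i$ and condition on the set $\{S_1,\dots,S_i\}$. Suppose that $S_i$
is the first cell containing $v$ and that it misses $u$. Then $v$ lies
in exactly one member of this set, and this member misses $u$. In
particular it is not $P$. Hence, for some $x\in\partial P$, the edge
$uv$ is a frontier edge of the family of members that contain $x$. By
Lemma~\ref{lem:overlap}(d), only $O_c(\Delta)$ darts qualify. For each
of them, the unique member containing $v$ comes last with probability
$1/i$. Summing over $i\le m=n^{O(c)}$ proves the claim.
\end{proof}

\begin{claim}\label{clm:sigma}
$\sum\sigma_R(v,u)=O_c(\Delta R)$.
\end{claim}

\begin{proof}
Let $Q:=P\cup\partial P$. Call $T\subseteq Q$ \emph{admissible} if every
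component of $G[T]$ meets $\partial P$ and $|\partial T\cap Q|\le c$.
The \emph{signature} of $T$ consists of
\begin{itemize}
\item the set $T\cap\partial P$ and its partition by the components of
$G[T]$,
\item the set $\partial T\cap\partial P$, and
\item the number $|\partial T\cap P|$.
\end{itemize}
There are $O_c(1)$ signatures. For a signature $\gamma$ and an integer
$1\le a\le3R$, let $\mathcal T(\gamma,a)$ be the family of admissible
sets of signature $\gamma$ and size at most $a$. Call $(v,u)$
\emph{critical} for $(\gamma,a)$ if some member of this family contains
$v$ but none contains both $v$ and $u$.

The components of admissible sets are cells of the graph $G[Q]$. If
$(v,u)$ is critical, then for some $x\in\partial P$ the edge $uv$ is a
frontier edge of the family of components through $x$ of the members of
$\mathcal T(\gamma,a)$. By Lemma~\ref{lem:overlap}(d), each pair
$(\gamma,a)$ has $O_c(\Delta)$ critical darts. It therefore suffices to
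show that $\sigma_R(v,u)\le s$, where $s$ is the number of pairs for
which $(v,u)$ is critical.

We may assume $s<R$. Put $e:=uv$ and note that $P\subseteq N_R(e)$. Let
$R\le r<2R$ and $y\in N_r(v)\setminus P$, and take an $r$-cell $S$
containing $v$ and $y$. As $S$ is connected and not contained in $P$,
the set $T:=S\cap Q$ is admissible. Let $\gamma$ be its signature. For
one of the $s+1$ values $a=|T|,\dots,|T|+s$, the dart is not critical
for $(\gamma,a)$. So there is an admissible set $T'$ of signature
$\gamma$ that contains $u$ and $v$ and has size at most $|T|+s$.

Put $S':=(S\setminus Q)\cup T'$. This set agrees with $S$ outside $P$,
and no vertex of $S\setminus Q$ has a neighbour in $P$. The first part
of the signature shows that $S'$ is connected. The boundaries of $S$ and
$S'$ agree outside $Q$. By the other two parts, they also agree on
$\partial P$ and have equally many vertices in $P$. Thus $S'$ is an
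$(r+s)$-cell containing $u,v,y$, and $y\in N_{r+s}(e)$ as required.
\end{proof}

\begin{proofof}{Lemma \ref{lem:weight}}
The terms $1/R$ contribute $|A|/R$. Take $X$ from
Lemma~\ref{lem:decomp}. At most $2\Delta|X|$ darts have an end in $X$,
and each contributes at most $1+L$. Every other dart with tail in $A$
lies inside a component $P$ of $G[A\setminus X]$, which is an $R$-cell.
If $\partial P=\emptyset$, then $P$ is a component of $G$ and its darts
contribute nothing. There are at most $\Delta|X|$ components with
$\partial P\neq\emptyset$. By Claims~\ref{clm:p} and~\ref{clm:sigma},
each of them contributes $O_c(\Delta L)$.
\end{proofof}

\begin{proofof}{Lemma \ref{lem:lipschitz}}
Let $\pi$ be an alignment of cost $k=\ed(G,H)$, and put $r:=8R$. Let
$Z_G$ consist of the unmatched vertices of $G$ and those $v$ for which
$v$ or $\pi(v)$ is incident with a non-preserved edge. Define $Z_H$
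symmetrically. Both sets have at most $2k$ elements. For $v\notin Z_G$,
the map $\pi$ is a bijection between the neighbours of $v$ and those of
$\pi(v)$. Put
\[
B_G:=\bigcup_{z\in Z_G}N_r(z),\quad B_H:=\bigcup_{z\in Z_H}N_r(z),\quad
A_G:=B_G\cup\pi^{-1}(B_H),\quad A_H:=B_H\cup\pi(B_G).
\]
Then $\pi$ maps $V(G)\setminus A_G$ bijectively onto
$V(H)\setminus A_H$. For $v\notin A_G$, the set $N_r(v)$ avoids $Z_G$
and the set $N_r(\pi(v))$ avoids $Z_H$. So $\pi$ maps the $r$-cells
through $v$ onto those through $\pi(v)$, and the two vertices have the
same $r$-type. It follows that
\[
D_R\le\sum_{v\in A_G}\omega_R(v)+\sum_{v\in A_H}\omega_R(v).
\]

By Lemma~\ref{lem:overlap}(c), $|A_G|=O_c(kR)$. Let $Y_G$ consist of
$Z_G$ and the sets $\partial N_r(z)$ for those $z\in Z_G$ that lie in an
$r$-cell. It meets every edge leaving $B_G$, and $|Y_G|=O_c(k)$ by
Lemma~\ref{lem:overlap}(a). Define $Y_H$ in the same way. An edge
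leaving $A_G$ either leaves $B_G$, or is preserved and has an image that
leaves $B_H$. So $Y_G\cup\pi^{-1}(Y_H)$ meets all edges leaving $A_G$.
Lemma~\ref{lem:weight} bounds the weight of $A_G$ by
$O_c(\Delta^2Lk)$. The same argument applies to $A_H$.
\end{proofof}

\section*{Proofs in Section \ref{sec:algo}}

It remains to prove Theorem~\ref{thm:forest}. Let $F$ be an uncoloured
forest of order $n$. For each neighbour $u$ of a vertex $v$, the
component of $F-v$ containing $u$, rooted at $u$, is a \emph{branch} of
$v$. Sort the branches of $v$ by decreasing size, then by a fixed order
on rooted isomorphism types, and finally by the name of $u$. The first
two are \emph{major} and the others are \emph{minor}. Let $M(v)$ be the
multiset of rooted isomorphism types of the minor branches. We write
$|M\sd M'|$ for the $\ell_1$-distance of two multisets.

We define a coloured forest $F^\circ$ as follows. A vertex $v$ with $j$
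minor branches becomes a path $v_0,\dots,v_j$, called its
\emph{gadget}, in which $v_0$ is red and the other vertices are blue.
An edge $uv$ becomes a green vertex with one neighbour in each of the
two gadgets. Its neighbour in the gadget of $v$ is $v_0$ if the branch
of $v$ through $u$ is major, and $v_i$ if it is the $i$th minor branch.

The forest $F^\circ$ has $O(n)$ vertices and maximum degree at most
three. Up to isomorphism it does not depend on the vertex names. Indeed,
root each tree at its centroid vertex or centroid edge. The branch
towards the root is then strictly the largest. So names only decide
between isomorphic child subtrees, and any two ways of deciding differ
by an automorphism of $F$.

\begin{claim}\label{clm:light}
Every vertex $z$ of $F$ lies in a minor branch of at most $L$ vertices.
\end{claim}

\begin{proof}
Root the tree of $z$ at $z$. If the upward branch of $v$ is minor, then
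the subtree of $v$ contains more than half of the tree. So all such $v$
lie on one path from the root. If $v'$ is another such vertex below $v$,
then the upward branch of $v'$ contains that of $v$ and also a major
branch of $v$. Its size is therefore at least twice as large.
\end{proof}

\begin{claim}\label{clm:reduce}
Let $G,H$ be uncoloured forests of order $n$ with $\ed(G,H)=k$. Then
$\ed(G^\circ,H^\circ)=O(kL)$, and there is a bijection
$\pi:V(G)\to V(H)$ with $\sum_v|M(v)\sd M(\pi(v))|=O(kL)$.
\end{claim}

\begin{proof}
Deleting $k$ edges in total makes $G$ and $H$ isomorphic. By the
triangle inequality it suffices to consider the deletion of one edge
$xy$. At a vertex $v\notin\{x,y\}$ at most one branch changes. It
contains $x$ before the deletion, and $x$ or $y$ afterwards. If it is
major both times, the sorted list of minor branches of $v$ stays the
same. By Claim~\ref{clm:light}, only $O(L)$ vertices are left, including
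$x$ and $y$. At each of them, one entry of the sorted list of branches
is deleted, or changed and moved. This alters $M(v)$ in $O(1)$ elements,
and the gadget can be updated with $O(1)$ edits.
\end{proof}

\begin{proofof}{Theorem \ref{thm:forest}}
Passing from $H$ to a maximal spanning forest deletes at most
$\ed(G,H)$ edges. So we may assume that $H$ is a forest. Let
$k:=\ed(G,H)$. By Theorem~\ref{thm:main} and Claim~\ref{clm:reduce}, we
can compute an alignment of $G^\circ$ and $H^\circ$ whose cost $m$
satisfies $\mathbb E[m]=O(kL^5)$. We convert it into a bijection with
$O((k+m)L)$ mismatches.

\emph{Clean vertices.} Call $v\in V(G)$ and $v'\in V(H)$ \emph{clean} if
the alignment matches $v_0$ to $v'_0$ and preserves every edge incident
with either gadget. It then maps one gadget onto the other, together
with their green neighbours. Let $X\subseteq V(G)$ and
$X'\subseteq V(H)$ be the remaining vertices. Every edge of $G^\circ$ or
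$H^\circ$ is incident with exactly one gadget, so $|X|=|X'|\le m$. The
map $\mu:v\mapsto v'$ is an isomorphism $G-X\to H-X'$, and it preserves
the degrees taken in $G$ and $H$.

Call a component of $G-X$ \emph{pendant} if exactly one edge joins it to
$X$. It is then a branch of some $x\in X$. Let $P(x)$ be the multiset of
rooted types of the pendant components at $x$, and use the same notation
in $H$. The map $\mu$ takes pendant components to pendant components and
respects their roots. At most $2|X|$ edges at $X$ do not lead to a
pendant component. To see this, contract the components with at least
two edges to $X$. If there are $y$ of them and $g$ edges in question,
then $2y\le g\le|X|+y$. Consequently
\begin{equation}\label{eq:PM}
\sum_{x\in X}|P(x)\sd M(x)|=O(m),
\end{equation}
and the same holds in $H$.

\emph{The output.} Compute a bijection $\beta:X\to X'$ that minimizes
$C:=\sum_{x\in X}|P(x)\sd P(\beta(x))|$. This is a linear assignment
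problem. Map $X$ by $\beta$, and the non-pendant components by $\mu$.
Map the pendant components by rooted isomorphisms, pairing as many as
possible of those at $x$ with those at $\beta(x)$. The others can still
be paired by type, because each type occurs equally often in both
graphs. The resulting bijection has at most $C+4m$ mismatches.

\emph{The bound on $C$.} For a clean vertex $v$, let $\delta(v)$ be the
number of its minor branches that meet $X$ or $X'$, respectively. The
branches of $v$ that avoid $X$ correspond, with their types, to the
branches of $\mu(v)$ that avoid $X'$. Both vertices have the same number
$j$ of minor branches. In the sorted list of the common types, $M(v)$
contains the last $j-\delta(v)$ entries and $M(\mu(v))$ contains the
last $j-\delta(\mu(v))$. By Claim~\ref{clm:light},
\begin{equation}\label{eq:clean}
\sum_{v\notin X}|M(v)\sd M(\mu(v))|
\le2\sum_{v\notin X}\bigl(\delta(v)+\delta(\mu(v))\bigr)\le4mL .
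\end{equation}
Let $\pi$ be the bijection from Claim~\ref{clm:reduce}. Starting at
$x\in X$, apply $\pi$ and $\mu^{-1}$ alternately until a vertex of $X'$
is reached. These alternating paths are disjoint and define a bijection
$\beta_0:X\to X'$. The triangle inequality along the paths, together
with \eqref{eq:clean}, gives
\[
\sum_{x\in X}|M(x)\sd M(\beta_0(x))|=O((k+m)L).
\]
By \eqref{eq:PM} and the optimality of $\beta$, we get $C=O((k+m)L)$.
The expected number of mismatches is therefore $O(kL^6)$.
\end{proofof}

\end{document}
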